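\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}

\def\Rn{{\mathbb{R}^n}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Lloc{L_1^{\rm loc}}

\begin{document}

\title{On vector-valued Besov and Triebel-Lizorkin spaces of regular distributions and martingale type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when Besov and Triebel-Lizorkin spaces of generalized smoothness with values in a Banach space $X$ consist of regular distributions. The scalar criteria, with the exponent $2$ replaced by the supremum of the martingale types of $X$, are necessary for every $X$ and sufficient whenever that supremum is attained. In smoothness zero we give a characterization for every $X$. Our principal result is that the Besov inclusions do not characterize martingale type: for each $1<r<2$ there is a Banach space $X$ with no equivalent $r$-uniformly smooth norm such that $B^0_{p,r}(\Rn;X)\hookrightarrow L_p(\Rn;X)$ for all $r<p<\infty$. The same space shows that the Azuma-Hoeffding inequality does not imply $r$-uniform smoothability.
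\end{abstract}

{\footnotesize{\it Mathematics Subject Classification 2020:} 46E35, 46E40, 46B09, 60G42.}

\section{Introduction}

This paper is concerned with the inclusions
$$B^{\sigma}_{p,q}(\Rn;X)\subset \Lloc(\Rn;X)\qquad\mbox{and}\qquad F^{\sigma}_{p,q}(\Rn;X)\subset \Lloc(\Rn;X),$$
where $X$ is a Banach space and the smoothness is given by an admissible sequence $\sigma=(\sigma_j)_j$. We want to know how they depend on $\sigma$, $p$, $q$ and the geometry of $X$, and how much of that geometry they determine.

For $X=\mathbb C$ the problem was solved by Sickel and Triebel \cite[Theorem 3.3.2]{ST} when $\sigma_j=2^{js}$, and by Caetano and Leopold \cite[Theorems 4.3 and 4.4]{CL} in general. We recall the latter result for the dyadic partition in frequency, to which their more general partitions reduce by standardization. Here and below,
$$\frac1{q_s}:=\Big(\frac1s-\frac1q\Big)_+ .$$

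\begin{theo}\label{scalar}
Let $\sigma$ be admissible and $0<q\le\infty$.
\begin{enumerate}
\item $B^\sigma_{p,q}(\Rn)\subset\Lloc(\Rn)$ if and only if either $0<p\le1$ and $(\sigma_j^{-1}2^{jn(1/p-1)})_j\in\ell_{q_1}$, or $1<p\le\infty$ and $\sigma^{-1}\in\ell_{q_{\min\{p,2\}}}$.
\item $F^\sigma_{p,q}(\Rn)\subset\Lloc(\Rn)$ if and only if either $0<p<1$ and $(\sigma_j^{-1}2^{jn(1/p-1)})_j\in\ell_\infty$, or $1\le p<\infty$ and $\sigma^{-1}\in\ell_{q_2}$.
\end{enumerate}
\end{theo}

The number $2$ comes from lacunary series and the Littlewood-Paley theorem, and is a feature of the scalar field. Earlier work suggests what should replace it. Pisier \cite{P75} proved that $X$ has an equivalent $r$-uniformly smooth norm exactly when it has martingale type $r$. Xu \cite{Xu} and Mart\'{\i}nez, Torrea and Xu \cite{MTX} showed that martingale type and cotype are equivalent to one-sided Littlewood-Paley inequalities; see also \cite{HXZ}. Hyt\"onen and Merikoski \cite{HM} deduced that $W^{k,q}(X)\hookrightarrow B^k_{q,q}(X)$ characterizes martingale cotype $q$. In all these converse results the sum over the scales is taken pointwise, so they concern $F$-spaces, or $B$-spaces with equal indices.

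Theorem \ref{criterion} below confirms that $2$ has to be replaced by the supremum $r(X)$ of the martingale types of $X$. The resulting conditions are always necessary, and they are sufficient if the supremum is attained. Theorem \ref{zero} treats smoothness zero for every $X$. There the regularity of $B^0_{p,r}(X)$, $1<r\le\min\{p,2\}$, turns out to be equivalent to the inequality
\begin{equation}\label{Mpr}
\E\Big\|\sum_jd_j\Big\|\le c\,\Big(\sum_j\|d_j\|_p^r\Big)^{1/r}
\end{equation}
for dyadic martingale differences. For $p=r$, and also for $r=2$, this is martingale type $r$.

One would expect the same in the remaining cases, since the usual formulations of type and of martingale type do not depend on the exponent of integrability. Our principal result, Theorem \ref{counter}, shows that this is false. {\em For each $1<r<2$ there is a Banach space which satisfies \eqref{Mpr} for all $p>r$ but not for $p=r$.} For this space the embedding
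$$B^0_{p,\min\{p,r\}}(\Rn;X)\hookrightarrow L_p(\Rn;X)$$
holds for every $1\le p<\infty$ except $p=r$, where the left-hand side even contains singular distributions. We know of no earlier example of this kind. No UMD space can serve, because \eqref{Mpr} implies Rademacher type $r$, which in such spaces is the same as martingale type $r$.

The necessity in Theorem \ref{criterion} rests on a martingale counterpart of the Maurey-Pisier theorem \cite{MP} (Proposition \ref{MPprop}) and on smooth extremal functions which reproduce a given martingale exactly. The space in Theorem \ref{counter} consists of functions on trees, in the spirit of James' tree space \cite{J} and of the spaces of Pisier and Xu \cite{PX}. It carries a martingale which moves on many nested time scales, and the size of the steps on each fine scale encodes the whole past. Such a coding goes back to Maurey and Rosenthal \cite{MR}. Most of the work lies in showing that step sizes fixed in advance can follow only a bounded number of these scales.

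As a by-product we obtain a result on concentration. The Azuma-Hoeffding inequality holds in uniformly smooth spaces, see Naor \cite{N}. Luo \cite{L} asked whether $r$-uniform smoothness is necessary for it, and proved that it is, up to renorming, if the bounds for the steps may be predictable. Corollary \ref{azuma} shows that for the original inequality, with deterministic bounds, it is not.

\section{Preliminaries}

Throughout, $X\ne\{0\}$ is a complex Banach space and $\Rn$ is omitted from the notation. We write $\|\cdot\|_p$ for $L_p$- and $\ell_p$-quasi-norms, $r'$ for the exponent conjugate to $r$, and $c$ for unimportant positive constants. By $\mathcal S'(X)$ we denote the $X$-valued tempered distributions. One of them is {\em regular} if it is given by a locally Bochner integrable function.

Fix an even $\varphi_0\in C^\infty(\Rn)$ which is $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\ge1$, and $\Delta_jf=(\varphi_j\hat f)^\vee$.

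\begin{defn}
A positive sequence $\sigma=(\sigma_j)_{j\ge0}$ is {\em admissible} if $\sigma_{j+1}/\sigma_j$ is bounded above and away from zero. For $0<p,q\le\infty$ ($p<\infty$ in the $F$-case), $B^\sigma_{p,q}(X)$ and $F^\sigma_{p,q}(X)$ consist of the $f\in\mathcal S'(X)$ for which, respectively,
$$\Big(\sum_j\sigma_j^q\|\Delta_jf\|_p^q\Big)^{1/q}\qquad\mbox{and}\qquad\Big\|\Big(\sum_j\sigma_j^q\|\Delta_jf(\cdot)\|^q\Big)^{1/q}\Big\|_p$$
are finite, with suprema if $q=\infty$. If $\sigma_j\equiv1$ we write $B^0_{p,q}(X)$ and $F^0_{p,q}(X)$.
\end{defn}

As for $\sigma_j=2^{js}$ (see \cite[\S15]{T97}), these are quasi-Banach spaces continuously embedded in $\mathcal S'(X)$. Let $\mathcal M$ be the Hardy-Littlewood maximal operator and $\mathcal M_\theta g=(\mathcal M\|g\|^\theta)^{1/\theta}$, $\theta>0$. The inequalities of Nikol'skij and Peetre,
\begin{equation}\label{NP}
\|\Delta_jf\|_\infty\le c\,2^{jn/p}\|\Delta_jf\|_p,\qquad
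\|\Delta_jf(u)\|\le c\,(1+2^j|x-u|)^{n/\theta}\mathcal M_\theta\Delta_jf(x),
\end{equation}
follow from the scalar ones \cite[Section 1.3]{T83} by applying functionals.

By a {\em martingale} we mean a finite sequence $(d_j)_{j\ge1}$ of $X$-valued martingale differences with respect to a filtration $(\mathcal F_j)_{j\ge0}$, and $\E_j=\E(\cdot\,|\mathcal F_j)$. It is {\em dyadic} if $d_j=\eps_jx_j(\eps_1,\dots,\eps_{j-1})$ with independent uniform signs $\eps_j$.

\begin{defn}
$X$ has {\em martingale type} $r\in[1,2]$ if $\E\|\sum d_j\|^r\le c\sum\E\|d_j\|^r$ for all martingales. The supremum of these $r$ is denoted by $r(X)$. It is {\em attained} if $X$ has martingale type $r(X)$. For $1<r\le2$ and $r\le p\le\infty$, $X$ has {\em property} $M(p,r)$ if \eqref{Mpr} holds for all dyadic martingales.
\end{defn}

\begin{prop}[Pisier]\label{pisier}
Let $1<r\le2$ and write $S=(\sum\|d_j\|^r)^{1/r}$. The following are equivalent:
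\begin{enumerate}
\item[(a)] $X$ has martingale type $r$;
\item[(b)] $X$ has an equivalent $r$-uniformly smooth norm;
\item[(c)] $\|\sum d_j\|_p\le c_p\|S\|_p$ for all $1\le p<\infty$ and all martingales;
\item[(d)] $\E\|\sum d_j\|\le c\,\|S\|_\infty$ for all dyadic martingales.
\end{enumerate}
Moreover, $r(X)>1$ if and only if $X$ is superreflexive.
\end{prop}

See \cite[Theorem 3.1]{P75}, where it is also shown that dyadic martingales suffice in (a), and \cite[Chapter 10]{P16}. We recall why (d) implies (a). Start a dyadic martingale when its norm first exceeds $\lambda$, and stop it just before the partial sums defining $S$ exceed $\delta\lambda$. Then (d) and Doob's inequality give $\Prob(f^*>2\lambda,\,S\le\delta\lambda)\le\frac{c\delta}{1-\delta}\Prob(f^*>\lambda)$ for the maximal function $f^*$, and hence $\|f^*\|_r\le c\|S\|_r$.

In particular, $M(r,r)$ is martingale type $r$. The property $M(p,r)$ becomes weaker as $p$ grows.

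\section{Preparatory results}

\subsection{Martingales with prescribed steps}

For $a=(a_1,\dots,a_J)$ with $a_j\ge0$, let $\tau(a)$ be the supremum of $\E\|\sum d_j\|$ over all martingales with $\|d_j\|\le a_j$. Write $\tau_k=\tau(1,\dots,1)$ with $k$ entries.

\begin{lem}\label{basic}
{\rm(i)} The corresponding supremum over dyadic martingales is at least $\tau(a)/2$.

{\rm(ii)} If $\|d_j\|\le\theta_j$ with predictable $\theta_j\in\{0,1\}$ and $\nu=\sum\theta_j$, then $\E\|\sum d_j\|\le\tau_k(1+\E\nu/k)$ for every $k\ge1$.
\end{lem}

\begin{proof}
(i) Define convex $1$-Lipschitz functions by
\begin{equation}\label{U}
U_J(x)=\|x\|,\qquad U_{j-1}(x)=\sup_{\|v\|\le2a_j}\tfrac12\big(U_j(x+v)+U_j(x-v)\big).
\end{equation}
Then $U_0(0)$ is twice the dyadic supremum. If $\E d=0$, $\|d\|\le a_j$ and $d'$ is an independent copy of $d$, then $\E U_j(x+d)\le\E U_j(x+d-d')\le U_{j-1}(x)$. So $U_j(d_1+\dots+d_j)$ is a supermartingale, and $\tau(a)\le U_0(0)$.

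(ii) Let $T_l$ be the $l$-th index with $\theta_j=1$, with $T_l=\infty$ and $d_\infty=0$ if there is none. The $T_l-1$ are stopping times, and the $d_{T_l}$ are martingale differences for $\mathcal G_l=\mathcal F_{T_{l+1}-1}$. Their sum over $ik<l\le(i+1)k$ vanishes outside $\{\nu>ik\}\in\mathcal G_{ik}$, so its expected norm is at most $\tau_k\Prob(\nu>ik)$. Now sum over $i\ge0$.
\end{proof}

\begin{prop}\label{MPprop}
There is an absolute constant $c_0>0$ such that $\tau(a)\ge c_0\|a\|_{r(X)}$ for every $X$ and every $a$.
\end{prop}

\begin{proof}
Fix $r(X)<\rho\le3$. We first show that $k^{-1/\rho}\tau_k$ is unbounded. For $\rho>2$ this is Khintchine's inequality. Let $\rho\le2$, suppose the sequence is bounded, and take $r(X)<s<\rho$. In a dyadic martingale with $\sum\|d_j\|^s\le1$ the norms $\|d_j\|$ are predictable, and at most $2^{(i+1)s}$ of them lie in $(2^{-i-1},2^{-i}]$. By Lemma \ref{basic}(ii) these steps contribute at most $c\,2^{-i(1-s/\rho)}$ to $\E\|\sum d_j\|$. Summing over $i\ge0$ and using Proposition \ref{pisier}, we find that $X$ has martingale type $s$, a contradiction.

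Hence $\tau_k\to\infty$, and there are arbitrarily large $k$ such that
\begin{equation}\label{record}
\tau_l\le(l/k)^{1/\rho}\tau_k\qquad\mbox{for all }l\le k .
\end{equation}
Let $a_i>0$, $\|a\|_\rho=1$ and $K=2\cdot12^3$. For a large $k$ as in \eqref{record}, take a martingale of $k$ steps with $\|d_j\|\le1$ and $\E\|\sum d_j\|\ge\tau_k/2$. Divide its steps into consecutive groups, the $i$-th of size at most $2a_i^\rho k$. By \eqref{record} the sum of the $i$-th group has expected norm at most $2a_i\tau_k$.

Stop the $i$-th group as soon as its partial sum exceeds $Ka_i\tau_k$ in norm, and call the result $D_i$. The $D_i$ are martingale differences with $\|D_i\|\le Ka_i\tau_k+1\le2Ka_i\tau_k$. By Doob's inequality each group is cut short with probability at most $2/K$. So the number $\nu$ of discarded steps satisfies $\E\nu\le2k/K$. Apply Lemma \ref{basic}(ii) with $l=\lceil k/K\rceil$ in place of $k$. The sum of the discarded steps then has expected norm at most $3\tau_l\le3(2/K)^{1/3}\tau_k=\tau_k/4$. Therefore
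$$\tau_k/4\le\E\Big\|\sum_iD_i\Big\|\le2K\tau_k\,\tau(a).$$
We have proved $\tau(a)\ge\|a\|_\rho/(8K)$ for all $a$, and we let $\rho\downarrow r(X)$.
\end{proof}

The next lemma is a variant, for bounded steps, of the equal-norm theorem in \cite{W}.

\begin{lem}\label{two}
If $\tau_k\le c\sqrt k$ for all $k$, then $X$ has martingale type $2$.
\end{lem}

\begin{proof}
Let $d_j=\eps_jx_j$, $j\le k$, be dyadic with $\sum\|x_j\|^2\le1$, and put $m_j=\max\{1,\lceil\sqrt k\|x_j\|\rceil\}$. Replace the $j$-th step by a simple random walk with steps $\pm x_j/m_j$, run until the sum of its signs is $\pm m_j$. The exit sign serves as $\eps_j$, and the expected duration is $m_j^2\le2k\|x_j\|^2+2$. The new martingale is bounded and has the same final distribution. Its steps have norm at most $k^{-1/2}$ and their expected number is at most $4k$. Lemma \ref{basic}(ii) and bounded convergence give $\E\|\sum d_j\|\le5k^{-1/2}\tau_k\le c$. Now use Proposition \ref{pisier}.
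\end{proof}

\subsection{From martingales to distributions and back}

Put $\omega_l(x)=2^{ln}(1+2^l|x|)^{-N}$, where $N$ is as large as needed.

\begin{prop}\label{extremal}
Let $A$ be $B^\sigma_{p,q}(X)$ or $F^\sigma_{p,q}(X)$, and assume $A\subset\Lloc(X)$. Then:
\begin{enumerate}
\item[(i)] $\tau(a)\le c\,\|(\sigma_{2j}a_j)_j\|_q$ for all $a$;
\item[(ii)] if $A=B^0_{p,r}(X)$ with $1<r\le\min\{p,2\}$, then $X$ has property $M(p,r)$;
\item[(iii)] if $A=F^0_{p,r}(X)$ with $p\ge1$ and $1<r\le2$, then $X$ has martingale type $r$.
\end{enumerate}
\end{prop}

\begin{proof}
By the closed graph theorem, $\int_{[0,1]^n}\|f\|\le c\,\|f\,|A\|$.

Let $K$ be a large integer. Choose $\chi_+\in C_0^\infty(0,\frac14)$ and $\chi_-\in C_0^\infty(\frac12,\frac34)$ with integral $1$ and vanishing moments of orders $1,\dots,K$. Put $\psi=(\chi_+-\chi_-)*\one_{[0,1/4]}$. Then $\psi=\Psi^{(K)}$ for some $\Psi\in C_0^\infty(0,1)$, and
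\begin{equation}\label{psi}
\psi(u)+\psi(u+\tfrac14)=1,\qquad\psi(u+\tfrac12)+\psi(u+\tfrac34)=-1,\qquad0\le u<\tfrac14 .
\end{equation}

Realize a dyadic martingale $d_j=\eps_jx_j$ on $[0,1)$ by letting $\eps_j(t)=1$ if the fractional part $\{4^jt\}$ is less than $\frac12$, and $\eps_j(t)=-1$ otherwise. Take $\chi\in C_0^\infty((0,1)^{n-1})$ with $\|\chi\|_1=1$ (no factor if $n=1$), and set
$$f=\sum_jf_j,\qquad f_j(t,y)=x_j(t)\,\psi(\{4^jt\})\,\chi(y)\quad\mbox{on }[0,1)^n,$$
with $f_j=0$ elsewhere. Since $x_j$ is constant on the dyadic intervals of length $4^{-j}$, each $f_j$ is smooth. The signs depend only on the binary digits of $t$ in odd positions. By \eqref{psi}, the average of $\psi(\{4^jt\})$ over the digit in position $2j+2$ is $\eps_j/2$. Conditioning on the signs therefore gives
$$\tfrac12\,\E\Big\|\sum_jd_j\Big\|\le\|f\|_1\le c\,\|f\,|A\|.$$

It remains to estimate $\|f\,|A\|$. With $\xi_j(t,y)=\|x_j(t)\|\one_{[0,1)^n}(t,y)$ we have
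\begin{equation}\label{atom}
\|\Delta_lf_j(x)\|\le c\,2^{-K|l-2j|}\,\omega_l*\xi_j(x).
\end{equation}
For $l>2j$ this holds because $\varphi_l$ is supported in an annulus and $\|D^\alpha f_j\|\le c\,4^{jK}\xi_j$ for $|\alpha|=K$. For $l\le2j$ it follows from $\psi=\Psi^{(K)}$ by integration by parts.

Now $\omega_l*\xi_j(x)\le c\|d_j\|_\infty(1+|x|)^{-N}$. If $K$ is large in terms of $\sigma$, then \eqref{atom} gives $\|f\,|A\|\le c\|(\sigma_{2j}\|d_j\|_\infty)_j\|_q$, and (i) follows from Lemma \ref{basic}(i). Similarly, (ii) follows from $\|\omega_l*\xi_j\|_p\le c\|d_j\|_p$.

In (iii) we need $\|f\,|A\|\le c\|S\|_\infty$, with $S$ as in Proposition \ref{pisier}. For $p>1$ this follows from $\omega_l*\xi_j\le c\mathcal M\xi_j$ and the Fefferman-Stein maximal inequality. For $p=1$, use the case $p=2$ on the ball $|x|\le2\sqrt n$, and $\omega_l*\xi_j(x)\le c|x|^{-N}\|d_j\|_1$ outside it.
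\end{proof}

Part (i) of the converse below is essentially known \cite{Xu,MTX,HXZ}. We include it because the same kernel estimates give all three parts. The averaging over translated grids is a standard device.

\begin{prop}\label{embed}
Let $1<r\le2$.
\begin{enumerate}
\item[(i)] If $X$ has martingale type $r$, then $F^0_{p,r}(X)\hookrightarrow L_p(X)$ for $1\le p<\infty$.
\item[(ii)] If $X$ has property $M(p,r)$, then $B^0_{p,r}(X)\subset\Lloc(X)$.
\item[(iii)] If $X$ has property $M(p_0,r)$, then $B^0_{p,r}(X)\hookrightarrow L_p(X)$ for $p_0<p<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f_j=\Delta_jf=\psi_j*f_j$, where $\hat\psi_j=\varphi_{j-1}+\varphi_j+\varphi_{j+1}$ and $\varphi_{-1}=0$. We estimate sums $\sum_jf_j$ over arbitrary finite sets of indices. The estimates then show that the full series converges in the target space.

For $y\in[0,1]^n$ and $k\ge0$, let $E_k$ be the averaging operator over the dyadic cubes of side $2^{-k}$ translated by $y$. Put $D_0=E_0$, $D_k=E_k-E_{k-1}$ for $k\ge1$, and $D_k=0$ for $k<0$. Then
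\begin{equation}\label{split}
\sum_jf_j=\sum_{m\in\mathbb Z}\sum_jD_{j+m}f_j .
\end{equation}
On each unit cube of the grid, the inner sum is a constant (the $D_0$-term) plus a martingale.

Let $K_{kj}(x,u)$ be the kernel of $g\mapsto D_k(\psi_j*g)$. If $k>j$, then $|K_{kj}(x,u)|\le c\,2^{j-k}\omega_j(x-u)$. If $k\le j$ and $I$ is the grid cube of side $2^{-k}$ containing $x$, the kernel of $g\mapsto E_k(\psi_j*g)$ is bounded by
$$c\,2^{kn}\big(1+2^j\,{\rm dist}(u,\partial I)\big)^{-N};$$
here we use $\int\psi_j=0$ for $j\ge2$. These bounds give $\int|K_{kj}|\,du\le c\,2^{-|j-k|}$. Since also $\int|K_{kj}|\,dx\le c$, Schur's test yields
\begin{equation}\label{schur}
\|D_kf_j\|_p\le c\,2^{-|j-k|/p'}\|f_j\|_p,\qquad1\le p\le\infty.
\end{equation}
The set of $y$ for which $u$ lies within distance $t$ of a face of a cube of side $2^{-k}$ has measure at most $c\,2^kt$. Hence the same bounds give, for $1\le s<\infty$,
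\begin{equation}\label{average}
\Big(\int_{[0,1]^n}|K_{kj}(x,u)|^s\,dy\Big)^{1/s}\le c\,2^{-|j-k|/s}\,\omega_{\min\{j,k\}}(x-u).
\end{equation}

(i) Let $s=\max\{p,r\}$ and choose $0<\theta<1$ with $\delta:=1/s-n(1/\theta-1)>0$. Estimating $\|f_j(u)\|^{1-\theta}$ by \eqref{NP}, we get $\omega_l*\|f_j\|\le c\,2^{(j-l)n(1/\theta-1)}\mathcal M_\theta f_j$ for $l\le j$. So \eqref{average} implies
$$\Big(\int_{[0,1]^n}\|D_{j+m}f_j(x)\|^s\,dy\Big)^{1/s}\le c\,2^{-\delta|m|}\mathcal M_\theta f_j(x).$$
Apply Proposition \ref{pisier}(c) to the inner sums in \eqref{split} and average over $y$. By the inequalities of H\"older and Minkowski, $\|\sum f_j\|_p\le c\|(\sum(\mathcal M_\theta f_j)^r)^{1/r}\|_p$. The Fefferman-Stein inequality finishes the proof.

(ii) Take $y=0$. By halving one coordinate at a time, each $D_kf_j$ with $k\ge1$ splits into $n$ dyadic steps of at most twice its $L_p$-norm. On a unit cube, $M(p,r)$ and \eqref{schur} bound the $L_1$-norm of the $m$-th term in \eqref{split} by $c\,2^{-|m|/p'}(\sum\|f_j\|_p^r)^{1/r}$. This is summable in $m$.

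(iii) Let $g=\sum d_j$ be dyadic. Applying $M(p_0,r)$ conditionally, we obtain
$$\E_k\|g-\E_kg\|\le c\,\Big(\sum_j\sup_l\big(\E_l\|d_j\|^{p_0}\big)^{r/p_0}\Big)^{1/r}=:W .$$
So the dyadic sharp function of $\|g\|$ is at most $2W$, and $\E\|g\|\le W$. The sharp function theorem, followed by the inequalities of Minkowski and Doob, gives $\|g\|_p\le c\|W\|_p\le c(\sum\|d_j\|_p^r)^{1/r}$. Use this as in (ii), and sum over the unit cubes by Minkowski's inequality.
\end{proof}

\subsection{A space of functions on trees}\label{trees}

Fix $1<r<2$ and put $\gamma=1/r'\in(0,\frac12)$. Trees are finite and rooted, and paths are directed away from the root. Both are identified with their sets of edges. The {\em children} of an edge are the edges which start at its end.

A {\em box} $Q$ of {\em length} $|Q|=\ell\in\{1,\frac12,\frac14,\dots\}$ is a tree of one of three kinds, defined recursively.
\begin{itemize}
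\item A {\em clock edge} is a single edge $e$, with weight $\lambda_e=\ell$.
\item A {\em chain} is a box of length $\ell/2$ with a further box of length $\ell/2$ attached to each of its leaves. These boxes may all be different.
\item A {\em slot} has two {\em fork edges} at its root, of weight $\lambda_e=\ell$. Each is followed by two layers of boxes of length $\ell/2$, arranged as in a chain.
\end{itemize}
The boxes of length $\ell/2$ used here are the {\em halves} of $Q$. The sub-boxes $R\subset Q$ are $Q$, its halves, their halves, and so on. A {\em crossing} of $Q$ is a path from its root to one of its leaves.

A {\em block} of depth $0$ is a clock edge. A block of depth $L\ge1$ is a box $B$ with a dyadic {\em scale} $\lambda_B\le|B|$ such that its sub-boxes longer than $\lambda_B$ are chains, those of length $\lambda_B$ are slots, and the halves of these slots are blocks of depth $L-1$. We write $F(B)$ for the set of fork edges of these slots.

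For each $m\ge1$ fix a block $T_m$ of length $1$ and depth $2^m$ such that
\begin{equation}\label{coding}
\mbox{\em different blocks of positive depth in $T_m$ have different scales.}
\end{equation}
This is possible because, by induction on the depth, such a block can be built with any prescribed length and avoiding any finite set of scales. One chooses $\lambda_B$ and then builds the finitely many blocks of the next smaller depth one after another, proceeding from the root.

From now on, boxes are sub-boxes of the disjoint trees $T_m$. The following facts are immediate from the construction.
\begin{enumerate}
\item[(T1)] Two boxes are nested or have no common edge. An edge $e$ lies in at most one box of each length, and the smallest such length is $\lambda_e$. At most two edges start at any vertex.
\item[(T2)] Along a crossing of $Q\subset T_m$, the weights of the clock edges add up to $|Q|$. The weights of the edges in $F(B)$ add up to at most $|B\cap Q|$. The weights of all fork edges add up to at most $2^m|Q|$, with equality if $Q=T_m$.
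\end{enumerate}

\begin{defn}
For real functions on the edges write $\langle\phi,x\rangle=\sum_e\phi(e)x(e)$, and let $[\phi]_Q$ be the maximum of $|\langle\phi,\one_P\rangle|$ over the crossings $P$ of $Q$. Put $\kappa_m=m2^{-m}$. Then $Y_r$ is the Banach space of all real functions $\phi$ on the edges of $\bigcup_mT_m$ with
\begin{equation}\label{norm}
\|\phi\|^2=\sum_Q|Q|^{-2\gamma}[\phi]_Q^2+\sum_m\ \sum_{e\in T_m\ {\rm fork}}(\kappa_m\lambda_e)^{-2\gamma}\phi(e)^2<\infty ,
\end{equation}
and $X_r$ is its complexification.
\end{defn}

Thus $Y_r$ is an $\ell_2$-sum of finite-dimensional spaces, one for each $T_m$.

A {\em flow} on a box $Q$ is a real function $x$ on its edges such that $x(e)$ is the sum of the values at the children of $e$, whenever $e$ has children in $Q$. The indicator of a crossing is a flow. For $R\subset Q$, let $x(R)$ be the sum of $x$ over the edges at the root of $R$. The next lemma estimates flows as functionals on $Y_r$.

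\begin{lem}\label{flow}
Let $x$ and $w$ be flows on $Q$ with $|x|\le w$. There are numbers $a_R\ge0$, $R\subset Q$, and a function $0\le z\le|x|$ on the fork edges of $Q$, depending measurably on $x$, such that for all $\phi$, all $j$ and all blocks $B$ with $F(B)\cap Q\ne\emptyset$,
\begin{align}
|\langle\phi,x\rangle|&\le\sum_Ra_R[\phi]_R+\sum_{e\ {\rm fork}}z(e)|\phi(e)|,\label{fa}\\
\sum_{|R|=2^{-j}}a_R^2&\le c\,\min\Big\{w(Q)^2,\ 2^j\sum_{e\ {\rm clock}}\lambda_ex(e)^2\Big\},\label{fb}\\
\sum_{e\in F(B)\cap Q}z(e)^{3/2}&\le c\,w(B\cap Q)^{3/2},\label{fc}
\end{align}
where $c$ is an absolute constant.
\end{lem}

\begin{proof}
We treat $x_+=\int_0^\infty\one_{E_h}\,dh$, where $E_h=\{e:x(e)>h\}$. The lemma follows by adding the results for $x$ and $-x$.

Split $E_h$ into disjoint paths by joining each of its edges to its first child in $E_h$, if there is one. For $R\subset Q$, let $N_R(h)$ be the number of these paths whose last edge lies in $R$. We claim that
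\begin{equation}\label{count}
\int_0^\infty h^{1/2}N_R(h)\,dh\le4\,w(R)^{3/2}.
\end{equation}
An edge $e\in R$ can be a last edge only when $h<w(e)$. If it has no child in $R$, it contributes at most $w(e)^{3/2}$. If it has one child, it contributes nothing. Suppose it has two children $e',e''$, with $w(e')\ge w(e'')$. Then it is a last edge only for $x(e')\le h<x(e)$, and $x(e)-x(e')=x(e'')\le w(e'')$. So it contributes at most
$$w(e)^{1/2}w(e'')\le4\big(w(e)^{3/2}-w(e')^{3/2}-w(e'')^{3/2}\big).$$
These bounds telescope, which proves \eqref{count}.

For each of the paths $P$, consider the maximal boxes $R\subset Q$ for which $P\cap R$ is a crossing of $R$. Call the edges of $P$ outside these boxes {\em left over}. If $R\ne Q$ is maximal, the box of which $R$ is a half contains the first or the last edge of $P$. Hence $P$ has at most four maximal boxes of each length. A left-over edge is a fork edge whose slot contains the last edge of $P$. Hence $P$ has at most one left-over edge in $F(B)$, and none unless it ends in $B\cap Q$.

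Let $a_R(h)$ be the number of paths for which $R$ is maximal. It is at most $2$, since each such path uses an edge at the root of $R$. Put $a_R=\int_0^\infty a_R(h)\,dh$, and let $z(e)$ be the measure of the set $Z_e$ of those $h$ for which $e$ is left over. Then $z\le x_+$, and \eqref{fa} holds for $x_+$. By rearrangement,
$$a_R^2\le4\int_0^\infty h\,a_R(h)\,dh,\qquad z(e)^{3/2}\le\frac32\int_{Z_e}h^{1/2}\,dh .$$
Now \eqref{fc} follows from \eqref{count} for the box $B\cap Q$. Finally, by (T2),
$$\sum_{|R|=2^{-j}}a_R(h)\le\min\Big\{4N_Q(h),\ 2^j\sum_{e\in E_h\ {\rm clock}}\lambda_e\Big\},$$
and $N_Q(h)=0$ for $h\ge w(Q)$. Together with \eqref{count} this gives \eqref{fb}.
\end{proof}

For a non-negative matrix $A=(A_{jk})_{j,k\ge0}$ put
$$\Gamma(A)=\Big(\sum_j\Big(\sum_k2^{(k-j)\gamma}A_{jk}\Big)^2\Big)^{1/2}.$$

\begin{lem}\label{matrix}
If $A_{jk}\le\min\{u_k,\,2^{(j-k)/2}v_k\}$, then $\Gamma(A)\le c\,\|u\|_2^{1-2\gamma}\|v\|_2^{2\gamma}$.
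\end{lem}

\begin{proof}
For $i\in\mathbb Z$, use the first bound if $j-k\ge i$ and the second otherwise. Young's inequality gives $\Gamma(A)\le c\,(2^{-i\gamma}\|u\|_2+2^{i(1/2-\gamma)}\|v\|_2)$. Choose $2^{i/2}$ comparable to $\|u\|_2/\|v\|_2$.
\end{proof}

\section{Main results}

\begin{theo}\label{criterion}
Let $\sigma$ be admissible, $0<q\le\infty$ and $r=r(X)$. For $B^\sigma_{p,q}(X)\subset\Lloc(X)$ it is necessary that
\begin{enumerate}
\item[1.] $(\sigma_j^{-1}2^{jn(1/p-1)})_j\in\ell_{q_1}$, \quad in case $0<p\le1$;
\item[2.] $\sigma^{-1}\in\ell_{q_p}$, \quad in case $1<p<r$;
\item[3.] $\sigma^{-1}\in\ell_{q_r}$, \quad in case $r\le p\le\infty$ and $p>1$.
\end{enumerate}
For $F^\sigma_{p,q}(X)\subset\Lloc(X)$ it is necessary that
\begin{enumerate}
\item[4.] $(\sigma_j^{-1}2^{jn(1/p-1)})_j\in\ell_\infty$, \quad in case $0<p<1$;
\item[5.] $\sigma^{-1}\in\ell_{q_r}$, \quad in case $1\le p<\infty$.
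\end{enumerate}
Conditions 1, 2 and 4 are always sufficient, and so are 3 and 5 if $r(X)$ is attained. In these cases the space embeds into $L_{\max\{1,p\}}(X)$, provided $p<\infty$.
\end{theo}

\begin{proof}
(i) We begin with the sufficiency. In case 1, \eqref{NP} gives $\|\Delta_jf\|_1\le c\,2^{jn(1/p-1)}\|\Delta_jf\|_p$, so $\sum\|\Delta_jf\|_1$ converges by H\"older's inequality. In case 4 the function $g=\sup_j2^{jn(1/p-1)}\|\Delta_jf\|$ lies in $L_p$, and by \eqref{NP}
$$\sum_j\|\Delta_jf(x)\|\le c\sum_j\min\big\{2^{jn}\|g\|_p,\ 2^{-jn(1/p-1)}g(x)\big\}\le c\,\|g\|_p^{1-p}g(x)^p .$$
The right-hand side is integrable.

In case 5, H\"older's inequality gives $F^\sigma_{p,q}(X)\hookrightarrow F^0_{p,r}(X)$. In cases 2 and 3, $X$ has martingale type $s=\min\{p,r\}$ and $B^\sigma_{p,q}(X)\hookrightarrow B^0_{p,s}(X)$. The last space embeds into $F^0_{p,s}(X)$ if $p<\infty$. We conclude by Proposition \ref{embed}, using part (i) if $p<\infty$ and part (ii) if $p=\infty$. When $r=1$ the triangle inequality suffices.

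(ii) We turn to the necessity. Since $X$ contains a copy of $\mathbb C$, conditions 1, 2 and 4 follow from Theorem \ref{scalar}. In cases 3 and 5, Propositions \ref{MPprop} and \ref{extremal}(i) give $\|a\|_r\le c\|(\sigma_{2j}a_j)_j\|_q$ for all finite $a$. By the converse of H\"older's inequality, $(\sigma_{2j}^{-1})_j\in\ell_{q_r}$. As $\sigma$ is admissible, $\sigma^{-1}\in\ell_{q_r}$.
\end{proof}

In smoothness zero no hypothesis on $r(X)$ is needed. By Theorem \ref{scalar}, regularity then forces $p\ge1$ and $q\le2$, and also $q\le p$ in the $B$-case. If $q\le1\le p$, it holds for every $X$. The remaining cases are as follows.

\begin{theo}\label{zero}
Let $X$ be any Banach space and $1<r\le2$.
\begin{enumerate}
\item For $1\le p<\infty$, $F^0_{p,r}(X)\subset\Lloc(X)$ if and only if $X$ has martingale type $r$.
\item For $r\le p\le\infty$, $B^0_{p,r}(X)\subset\Lloc(X)$ if and only if $X$ has property $M(p,r)$. If $p=r$ or $r=2$, this is equivalent to martingale type $r$.
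\end{enumerate}
\end{theo}

\begin{proof}
Combine Propositions \ref{extremal} and \ref{embed}. For the last assertion, the case $p=r$ was noted after Proposition \ref{pisier}. Property $M(p,2)$ gives $\tau_k\le c\sqrt k$ by Lemma \ref{basic}(i), so Lemma \ref{two} applies.
\end{proof}

We now show that these are the only cases in which $M(p,r)$ is martingale type $r$.

\begin{theo}\label{counter}
Let $1<r<2$. The space $X=X_r$ of Subsection \ref{trees} does not have martingale type $r$, but for every $p>r$ all $X$-valued martingales satisfy
$$\E\Big\|\sum_td_t\Big\|\le c_{p,r}\Big(\sum_t\|d_t\|_p^r\Big)^{1/r}.$$
Consequently $B^0_{r,r}(X)\not\subset\Lloc(X)$, whereas $B^0_{\infty,r}(X)\subset\Lloc(X)$ and
$$B^0_{p,\min\{p,r\}}(X)\hookrightarrow L_p(X)\qquad\mbox{for all }1\le p<\infty,\ p\ne r.$$
\end{theo}

\begin{proof}
In the assertions about martingales we may replace $X_r$ by the real space $Y_r$.

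\smallskip
(i) {\em Failure of martingale type $r$.} Walk from the root of $T_m$ to a leaf. At the $t$-th fork that is met, with edges $e_t^\pm$ of weight $\lambda(t)$, follow the edge indicated by the sign $\eps_t$. Put
$$d_t=\eps_t\,\kappa_m\lambda(t)\,(\one_{e_t^+}-\one_{e_t^-}),$$
and $d_t=0$ once a leaf has been reached. This is a dyadic martingale. By (T1), $\|\one_e\|\le c(\kappa_m\lambda_e)^{-\gamma}$ for every fork edge of $T_m$. Since $(1-\gamma)r=1$, (T2) gives
$$\sum_t\|d_t\|^r\le c\sum_t\kappa_m\lambda(t)=c\,m .$$
On the other hand, if $P$ is the crossing that was followed, then $\|\sum d_t\|\ge\langle\sum d_t,\one_P\rangle=m$. As $m$ is arbitrary and $r>1$, martingale type $r$ fails.

\smallskip
(ii) {\em Reduction of the inequality to three estimates.} We may assume that $r<p\le2$ and that the $d_t$ are supported on finitely many $T_m$. Let $f=\sum d_t$. The second sum in \eqref{norm} defines a Hilbertian seminorm. Hilbert spaces have martingale type $r$, so the expectation of this seminorm of $f$ is at most $c(\sum\|d_t\|_p^r)^{1/r}$.

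For the first sum, choose random crossings $P_Q$ of $Q$ and random real numbers $b_Q$ with $\sum_Qb_Q^2\le1$ such that
$$V:=\Big(\sum_Q|Q|^{-2\gamma}[f]_Q^2\Big)^{1/2}=\sum_Q|Q|^{-\gamma}\langle f,g_Q\rangle,\qquad g_Q:=b_Q\one_{P_Q}.$$
Define flows on $Q$ by
$$x_{Q,t}=\E_tg_Q-\E_{t-1}g_Q,\qquad w_{Q,t}=\E_t|g_Q|+\E_{t-1}|g_Q|,\qquad\pi_Q=\E g_Q^2 .$$
The flow $\pi_Q$ is deterministic. Put $\beta_Q=\pi_Q(Q)=\E b_Q^2$, so that $\sum\beta_Q\le1$. Jensen's inequality and the orthogonality of martingale differences give
\begin{equation}\label{prior}
\sum_Qw_{Q,t}(Q)^2\le4,\qquad\E\,w_{Q,t}(R)^2\le4\pi_Q(R),\qquad\sum_t\E\,x_{Q,t}(e)^2\le\pi_Q(e).
\end{equation}
We shall use the last inequality in the following form. Suppose that $\mathcal E\subset Q$ is a deterministic set of edges whose weights add up to at most $\Lambda|Q|$ along every crossing of $Q$. Then
\begin{equation}\label{energy}
\sum_t\E\,\frac1{|Q|}\sum_{e\in\mathcal E}\lambda_ex_{Q,t}(e)^2\le\E\Big(\frac{b_Q^2}{|Q|}\sum_{e\in\mathcal E\cap P_Q}\lambda_e\Big)\le\Lambda\beta_Q .
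\end{equation}

Apply Lemma \ref{flow} to $x_{Q,t}$ and $w_{Q,t}$, and call the results $a_{Q,R,t}$ and $z_{Q,t}$. Put
\begin{align*}
G_t^2&=\sum_R|R|^{2\gamma}\Big(\sum_{Q\supset R}|Q|^{-\gamma}a_{Q,R,t}\Big)^2,\\
S_{m,t}^2&=\sum_{e\in T_m\ {\rm fork}}\lambda_e^{2\gamma}\Big(\sum_{Q\ni e}|Q|^{-\gamma}z_{Q,t}(e)\Big)^2 .
\end{align*}
Since $\E\langle d_t,g_Q\rangle=\E\langle d_t,x_{Q,t}\rangle$, it follows from \eqref{fa} and the Cauchy-Schwarz inequality that
\begin{equation}\label{dual}
\E V\le\sum_t\E\Big(\|d_t\|\Big(G_t+\sum_m\kappa_m^\gamma S_{m,t}\Big)\Big).
\end{equation}
We shall prove that
\begin{equation}\label{three}
\sum_t\|G_t\|_{r'}^{r'}\le c,\qquad\sum_t\|S_{m,t}\|_{r'}^{r'}\le c\,2^m,\qquad\sum_t\|S_{m,t}\|_2^{r'}\le c .
\end{equation}
These estimates suffice. Indeed, $1/p'=(1-\vartheta)/2+\vartheta/r'$ with $0\le\vartheta<1$, so H\"older's inequality gives $(\sum_t\|S_{m,t}\|_{p'}^{r'})^{1/r'}\le c\,2^{m\gamma\vartheta}$. Then, by \eqref{dual},
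$$\E V\le c\,\Big(\sum_t\|d_t\|_p^r\Big)^{1/r}\Big(1+\sum_mm^\gamma2^{-m\gamma(1-\vartheta)}\Big),$$
and the series converges.

\smallskip
(iii) {\em The first two estimates in \eqref{three}.} Each $R$ lies in at most one $Q$ of each length. So Minkowski's inequality gives $G_t\le\Gamma(A)$, where
$$A_{jk}^2=\sum_{|Q|=2^{-k}}\ \sum_{|R|=2^{-j}}a_{Q,R,t}^2 .$$
By \eqref{fb}, Lemma \ref{matrix} applies with
$$u_k^2=c\sum_{|Q|=2^{-k}}w_{Q,t}(Q)^2,\qquad v_k^2=c\sum_{|Q|=2^{-k}}\frac1{|Q|}\sum_{e\ {\rm clock}}\lambda_ex_{Q,t}(e)^2 .$$
As $\|u\|_2\le c$ by \eqref{prior} and $\gamma r'=1$, we get $G_t^{r'}\le c\|v\|_2^2$. The first estimate now follows from \eqref{energy} with $\Lambda=1$.

From here on we fix $m$ and consider only boxes in $T_m$. By \eqref{coding}, the fork edges of a given weight $2^{-j}$, if there are any, form a single set $F(B)$. If $F(B)$ meets $Q$, then \eqref{fc} gives
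\begin{equation}\label{single}
\sum_{\lambda_e=2^{-j}}z_{Q,t}(e)^2\le c\,w_{Q,t}(B\cap Q)^2\le c\,w_{Q,t}(Q)^2 .
\end{equation}
We also have $z_{Q,t}\le|x_{Q,t}|$. So the preceding argument applies to $S_{m,t}$, with
$$A_{jk}^2=\sum_{|Q|=2^{-k}}\ \sum_{\lambda_e=2^{-j}}z_{Q,t}(e)^2$$
and with fork edges in place of clock edges in $v_k$. This time $\Lambda=2^m$ by (T2), which gives the second estimate.

For the third estimate we divide the fork edges of each $Q$ into two kinds. Let $e\in F(B)\cap Q$. We may ignore $e$ if $\pi_Q(B\cap Q)=0$, since then $z_{Q,t}(e)=0$. Otherwise call $e$ {\em light} in $Q$ if $\pi_Q(e)\le\frac12\pi_Q(B\cap Q)$, and {\em heavy} in $Q$ if not. A light edge is of {\em class} $i\ge0$ if
$$2^{-i-1}\beta_Q<\pi_Q(B\cap Q)\le2^{-i}\beta_Q .$$
Let $S^i_t$ be defined like $S_{m,t}$, but with each $z_{Q,t}$ restricted to the light edges of class $i$ in $Q$. Define $S^*_t$ in the same way with the heavy edges. Then $S_{m,t}\le\sum_iS^i_t+S^*_t$. By Minkowski's inequality, the $L_2$-norm of each of these terms is at most $\Gamma(A_t)$, where
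\begin{equation}\label{Ajk}
A_{jk,t}^2=\sum_{|Q|=2^{-k}}\ \sum_{\lambda_e=2^{-j}}\E\,z_{Q,t}(e)^2
\end{equation}
and the inner sum is restricted accordingly.

\smallskip
(iv) {\em Light edges.} We claim that along any crossing $P$ of $Q$ the light edges of class $i$ have total weight at most $2|Q|$, whatever the depth of $T_m$.

Suppose $P$ contains such an edge $e\in F(B)$. Then $\pi_Q(e)\le2^{-i-1}\beta_Q$, whereas $\pi_Q>2^{-i-1}\beta_Q$ on the part of $P$ before $B\cap Q$. Hence $B$ contains the first edge of $P$ on which $\pi_Q\le2^{-i-1}\beta_Q$. This edge does not depend on $B$. So the blocks in question are nested and have distinct lengths. At most one of them contains $Q$, because a block strictly inside $B$ contains no edge of $F(B)$. Therefore the lengths $|B\cap Q|$ add up to at most $2|Q|$, and the claim follows from (T2).

By \eqref{single} and \eqref{prior}, the restricted inner sum in \eqref{Ajk} is at most $c\,2^{-i}\beta_Q$. So Lemma \ref{matrix} applies with
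$$u_k^2=c\,2^{-i}\sum_{|Q|=2^{-k}}\beta_Q,\qquad v_{k,t}^2=\sum_{|Q|=2^{-k}}\frac1{|Q|}\sum_e\lambda_e\,\E\,x_{Q,t}(e)^2,$$
where $e$ runs over the light edges of class $i$ in $Q$. By the claim and \eqref{energy}, $\sum_t\|v_t\|_2^2\le2$. Hence
$$\Big(\sum_t\|S_t^i\|_2^{r'}\Big)^{1/r'}\le c\,2^{-i(1/2-\gamma)} .$$
This is summable in $i$ because $\gamma<\frac12$.

\smallskip
(v) {\em Heavy edges.} Fix $Q$ and $B$ with $F(B)\cap Q\ne\emptyset$. Put $D=|Q|/\lambda_B\ge1$ and $\eta_t=\sum_e\E z_{Q,t}(e)^2$, where $e$ runs over the heavy edges of $F(B)\cap Q$. Each of these edges carries more than half of $\pi_Q(B\cap Q)$. So they all lie on one path, and by (T2) there are at most $D$ of them. From \eqref{prior} and \eqref{single},
\begin{equation}\label{eta1}
\sum_t\eta_t\le D\beta_Q,\qquad\eta_t\le c\,\beta_Q .
\end{equation}

To improve on this, divide the heavy edges into at most $\lceil\sqrt D\rceil$ consecutive groups of size at most $\lceil\sqrt D\rceil$. Let $\bar e$ be the first edge in the group of $e$, and consider the quadratic form
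$$H(x)=\sum_{e=\bar e}x(e)^2+\sum_e\big(x(e)-x(\bar e)\big)^2,$$
with both sums over heavy edges. Then $\max_ex(e)^2\le2H(x)$. The heavy edges on $P_Q$ form an initial segment, so $g_Q$ is constant on all groups but one. Therefore $H(g_Q)\le c\sqrt D\,b_Q^2$, and by orthogonality $\sum_t\E H(x_{Q,t})\le c\sqrt D\,\beta_Q$. Using \eqref{fc}, H\"older's inequality and \eqref{prior}, we get
$$\eta_t\le c\,\E\big(w_{Q,t}(Q)^{3/2}H(x_{Q,t})^{1/4}\big)\le c\,\beta_Q^{3/4}\big(\E H(x_{Q,t})\big)^{1/4}.$$
Thus $\sum_t\eta_t^4\le c\sqrt D\,\beta_Q^4$. Since $r'/2>1$, interpolation with \eqref{eta1} yields a number $\delta=\delta(r)>0$ such that
$$\sum_t\eta_t^{r'/2}\le c\,D^{1-\delta}\beta_Q^{r'/2}.$$

Now consider the matrices \eqref{Ajk} for heavy edges. They vanish for $j<k$. For $j\ge k$ each $Q$ contributes at most one sequence $(\eta_t)$, by \eqref{coding}, and $D=2^{j-k}$. The triangle inequality in $\ell_{r'/2}$ gives
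$$\Big(\sum_tA_{jk,t}^{r'}\Big)^{1/r'}\le c\,2^{(j-k)\gamma(1-\delta)}\,y_k,\qquad y_k^2:=\sum_{|Q|=2^{-k}}\beta_Q .$$
As $r'\ge2$, the inequalities of Minkowski and Young show that
$$\Big(\sum_t\|S^*_t\|_2^{r'}\Big)^{1/r'}\le c\,\Big(\sum_j\Big(\sum_{k\le j}2^{-(j-k)\gamma\delta}y_k\Big)^2\Big)^{1/2}\le c\,\|y\|_2\le c .$$
Together with (iv) this proves the third estimate in \eqref{three}, and hence the martingale inequality.

\smallskip
(vi) {\em Consequences.} The inequality gives $\tau_k\le c\,k^{1/r}$, so $r(X)\ge r$ by Proposition \ref{MPprop}. The embedding for $1\le p<r$ is therefore contained in Theorem \ref{criterion}. For $r<p<\infty$ it follows from Proposition \ref{embed}(iii). The assertions for $p=r$ and $p=\infty$ follow from Theorem \ref{zero}.
\end{proof}

\begin{exa}
Let $\sigma_j=(1+j)^b$ and $1\le p\le\infty$.

(i) Let $X=\ell_s$ with $1\le s<\infty$, so that $r(X)=\min\{s,2\}$ is attained. If $q>\min\{p,s,2\}$, then $B^\sigma_{p,q}(X)\subset\Lloc(X)$ exactly when $b>1/\min\{p,s,2\}-1/q$.

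(ii) For $b=1$ and arbitrary $X$, the inclusion $B^\sigma_{\infty,\infty}(X)\subset\Lloc(X)$ holds exactly when $X$ is superreflexive. If $r(X)=1$, condition 3 of Theorem \ref{criterion} fails. If $X$ has martingale type $s>1$, then $B^\sigma_{\infty,\infty}(X)\subset B^0_{\infty,s}(X)\subset\Lloc(X)$.
\end{exa}

\begin{cor}\label{azuma}
Let $1<r<2$. The space $X_r$ has no equivalent $r$-uniformly smooth norm, but every $X_r$-valued martingale with deterministic bounds $\|d_j\|\le a_j$ satisfies
$$\Prob\Big(\Big\|\sum_jd_j\Big\|>(c+u)\|a\|_r\Big)\le e^{-u^2/2},\qquad u>0 .$$
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{counter} and Proposition \ref{pisier}. With $U_j$ from \eqref{U}, the supermartingale $U_j(d_1+\dots+d_j)$ starts at $U_0(0)\le2\tau(a)\le c\|a\|_r$ and ends at $\|\sum d_j\|$. Given the past, its $j$-th value lies in an interval of length $2a_j$. Apply the scalar Azuma-Hoeffding inequality and $\|a\|_2\le\|a\|_r$.
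\end{proof}

\begin{rem}
(i) Let $2<q<\infty$, $r=q'$ and $Z=X_r^*$. Theorem \ref{counter} gives $\|\sum\Delta_jg_j\|_{p'}\le c(\sum\|g_j\|_{p'}^r)^{1/r}$ for $X_r$-valued $g_j$ and $1<p<q$. By duality, $L_p(Z)\hookrightarrow B^0_{p,q}(Z)$ for all $1<p<q$, although $Z$ does not have martingale cotype $q$. So the equality of the two indices is essential in the characterization of \cite{HM}.

(ii) The space $X_r$ shows that conditions 3 and 5 of Theorem \ref{criterion} need not be sufficient when $r(X)$ is not attained. The proof of that theorem shows that they become sufficient if $r$ is replaced by any smaller exponent which is at least $1$. We do not know whether the properties $M(p,r)$ with $p>r$ are all equivalent.
\end{rem}

\end{document}
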